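# A short proof that skew Laurent rings over semifirs are pseudo-Sylvester domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henneke and López-Álvarez characterized when a crossed product $S=R*\mathbb Z$ over a fir $R$ is a Sylvester or pseudo-Sylvester domain. Their proof is homological, and their application to free-by-cyclic groups uses the Farrell–Jones conjecture. We prove both results using linear algebra and Schanuel's lemma. The proof works for every semifir $R$, and it shows that $S$ is always a pseudo-Sylvester domain.

## 1. Introduction

### Definitions

The *inner rank* $\rho(A)$ of a matrix $A$ over a ring is the least $p$ such that $A=XY$, where $X$ has $p$ columns. The *stable rank* $\rho^*(A)$ is the limit of the non-increasing sequence $\rho(A\oplus I_s)-s$. A square matrix $A$ is *full* if $\rho(A)$ equals its size, and *stably full* if $A\oplus I_s$ is full for every $s\ge0$.

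A ring is *stably finite* if $XY=I$ implies $YX=I$ for square matrices. A nonzero stably finite ring is a *Sylvester domain* [DS] if it satisfies the law of nullity: whenever $AB=0$ and $A$ has $n$ columns,
$$\rho(A)+\rho(B)\le n.$$
It is a *pseudo-Sylvester domain* [CS] if it satisfies this law with $\rho^*$ in place of $\rho$.

A *fir* is a nonzero ring whose left and right ideals are free of unique rank. A *semifir* is defined by requiring this only of finitely generated one-sided ideals. A ring is *projective-free* if its finitely generated projective modules are free of unique rank. It has *stably free cancellation* if its finitely generated stably free modules are free.

A division ring that contains a ring $S$ and is generated by it is the *universal division ring of fractions* of $S$ if it inverts every matrix that is inverted by some homomorphism from $S$ to a division ring. The *universal localization* $S_\Sigma$ is obtained by formally adjoining inverses to a set $\Sigma$ of square matrices.

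### Previous results

Henneke and López-Álvarez proved the following two theorems.

**Theorem A** ([HL]). *Let $R$ be a fir with universal division ring of fractions $D$, and let $S=R*\mathbb Z$ be a crossed product.*

* *(a) $S$ is a pseudo-Sylvester domain if and only if every finitely generated projective $S$-module is stably free.*
* *(b) $S$ is a Sylvester domain if and only if it is projective-free.*

*In these cases the crossed product extends to $D*\mathbb Z$. The Ore division ring of $D*\mathbb Z$ is the universal division ring of fractions of $S$, and it is the universal localization of $S$ at the stably full (respectively, full) matrices.*

**Theorem B** ([HL]). *Let $E$ be a division ring, and let $G$ be a group with a free normal subgroup $F$ such that $G/F\cong\mathbb Z$. Every crossed product $E*G$ is a pseudo-Sylvester domain, so the last part of Theorem A applies with $R=E*F$. Moreover, $E*G$ is a Sylvester domain if and only if it has stably free cancellation.*

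For these groups, Jaikin-Zapirain [J2] had already shown that $E*G$ has a universal division ring of fractions. Linnell and Lück [LL] had shown that their group algebras over subfields of $\mathbb C$ have a universal localization that is a division ring.

The proof in [HL] uses:

* a homological recognition criterion adapted from [J1];
* a vanishing theorem for Tor over universal localizations;
* a bound on the global dimension of $S$, followed by a series of Ext and Tor computations;
* a finite-generation criterion for projective modules;
* for Theorem B, the Farrell–Jones conjecture for $G$, proved in [BFW, BKW].

Theorem B has since been extended to torsion-free virtually free-by-cyclic groups, first for 3-manifold groups [SP] and then in general [JKS]. These papers use the same homological criterion, and their extensions are not reproved here. I know of no proof of Theorem A other than that of [HL].

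### What is new

We replace all five ingredients by a direct proof of one factorization theorem.

From now on, $R$ is a semifir with universal division ring of fractions $D$, and $S=R*\mathbb Z$ is any crossed product. As recalled in Section 2, the crossed product extends to $D*\mathbb Z$, which has an Ore division ring $Q$. We write $\operatorname{rk}$ for rank over $Q$.

**Theorem 1.** *Every $m\times n$ matrix $A$ over $S$, viewed as a map $S^m\to S^n$, factors through a finitely generated stably free module of rank at most $\operatorname{rk}A$.*

**Theorem 2.**

1. *$\rho^*(A)=\operatorname{rk}A$ for every matrix $A$ over $S$, and $S$ is a pseudo-Sylvester domain.*
2. *Every finitely generated projective $S$-module is stably free.*
3. *The following are equivalent: $S$ is a Sylvester domain; $S$ is projective-free; $S$ has stably free cancellation. When they hold, the full and the stably full matrices coincide.*
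4. *$Q$ is the universal division ring of fractions of $S$, and it is the universal localization of $S$ at the stably full matrices.*

Theorem 2 contains Theorem A and shows that both sides of the equivalence in A(a) always hold. Theorem B is the special case $R=E*F$. Indeed, $E*G=(E*F)*\mathbb Z$, and a crossed product of a division ring with a free group is a fir [Sa, Theorem 4.22(i)].

The proof of Theorem 1 has two steps. Section 3 truncates the kernel of a matrix over $S$ by degree and shows that the truncation generates a stably free module. Section 4 reduces the theorem to this statement by factoring a single matrix over $R$.

**Credit.** The exact sequence in Section 3 is a truncated form of the classical characteristic sequence of a module. It is in the spirit of Higman's linearization trick and Waldhausen's Mayer–Vietoris presentations [W]. Theorem 2(2) is to be expected from Waldhausen's K-theory of regular coherent rings, and I do not claim it as a new fact. Unions of free modules of bounded rank appear in the description of kernels over Sylvester domains in [J1, Proposition 2.2]. Stably free modules are also used to bound $\rho^*$ in [HL]. The deductions in Section 5 are standard arguments from [Co, DS], included for completeness.

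## 2. Setting

Modules are left modules. Elements of $S^n$ are rows, and matrices act on the right. We use two standard properties of a semifir $R$.

**(R1)** *A finitely generated submodule of a free $R$-module is free of finite rank.*

Such a submodule lies in some $R^n$. Its image under the last coordinate projection is free and so splits off. The complement is a finitely generated submodule of $R^{n-1}$, and induction applies.

**(R2)** (Cohn [Co, Proposition 5.5.1 and Theorem 7.5.13].) *The ring $R$ has a universal division ring of fractions $D$, namely its universal localization at the full matrices. The inner rank of a matrix over $R$ equals its rank over $D$.*

This is the theorem that supplies the ring $D$ in the statement of Theorem A.

Choosing a unit $t$ of degree one identifies $S$ with $R[t^{\pm1};\tau]$, where $\tau(a)=tat^{-1}$. The automorphism $\tau$ permutes the full matrices over $R$, so it extends to an automorphism of $D$. Thus
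$$S\subseteq D*\mathbb Z:=D[t^{\pm1};\tau].$$
The latter ring is a left and right Noetherian domain, so it has an Ore division ring $Q$ [GW, Corollaries 1.15 and 6.7].

By construction, $S$ generates $Q$ as a division ring, and the powers of $t$ are left and right linearly independent over $D$. By Gaussian elimination, a matrix over $D$ has the same rank over $D$ as over $Q$.

A module $P$ is *stably free of rank $p$* if $P\oplus S^s\cong S^{p+s}$ for some $s\ge0$. It is then finitely generated, and $p=\dim_Q(Q\otimes_SP)$. In particular, ranks of free $S$-modules are unique.

Finally, recall Schanuel's lemma: if $L,L'$ are projective and $L/K\cong L'/K'$, then $K\oplus L'\cong K'\oplus L$.

## 3. Truncating a kernel

**Lemma 3.** *Let $C$ be an $n\times l$ matrix over $S$, and let $J=\{x\in S^n:xC=0\}$. Every finite subset of $J$ lies in a stably free submodule $P\subseteq J$ of rank at most $n-\operatorname{rk}C$.*

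*Proof.* For $k\ge1$, consider the $R$-modules
$$V_k=R^n\oplus tR^n\oplus\dots\oplus t^{k-1}R^n\subseteq S^n,\qquad M_k=V_kC\subseteq S^l .$$
Since $S^l$ is free over $R$, (R1) shows that $M_k$ is free of some finite rank $r_k$.

Let $P_k$ be the $S$-module generated by $J\cap V_{k+1}$. Since $t$ is a unit, any given finite subset of $J$ lies in $P_k$ for all large $k$. It therefore suffices to prove two claims.

**Claim 1.** *$P_k$ is stably free of rank $n-(r_{k+1}-r_k)$.*

The formula $s\otimes x\mapsto s\otimes x-st^{-1}\otimes tx$ defines $S$-linear maps
$$\partial_V:S\otimes_RV_k\to S\otimes_RV_{k+1},\qquad \partial_M:S\otimes_RM_k\to S\otimes_RM_{k+1}.$$
They are well defined because $tRt^{-1}=R$. Elements of these tensor products are uniquely of the form $\sum_i t^i\otimes x_i$. The map $\partial_M$ preserves the nonzero term with largest $i$, so it is injective.

The $S$-module $S\otimes_RV_{k+1}$ is free on the elements $f_{ij}=1\otimes t^ie_j$, where $0\le i\le k$ and $e_1,\dots,e_n$ is the standard basis. Factoring out the image of $\partial_V$ imposes exactly the relations $f_{i+1,j}=tf_{ij}$. Hence the multiplication map $s\otimes v\mapsto sv$ identifies $\operatorname{coker}\partial_V$ with $S^n$.

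Right multiplication by $C$ induces a surjection $S\otimes_RV_{k+1}\to S\otimes_RM_{k+1}$. Its kernel is generated by $1\otimes(J\cap V_{k+1})$, and it carries the image of $\partial_V$ onto the image of $\partial_M$. Hence $\operatorname{coker}\partial_M\cong S^n/P_k$, and we have an exact sequence
$$0\longrightarrow S^{r_k}\xrightarrow{\ \partial_M\ }S^{r_{k+1}}\longrightarrow S^n/P_k\longrightarrow0 .$$
Schanuel's lemma gives $P_k\oplus S^{r_{k+1}}\cong S^{n+r_k}$, which proves the claim.

**Claim 2.** *$r_{k+1}-r_k\ge\operatorname{rk}C$ for infinitely many $k$.*

Put $c=\operatorname{rk}C$, and choose rows $\gamma_1,\dots,\gamma_c$ of $C$ that are left independent over $Q$. The $kc$ vectors $t^i\gamma_j$ with $0\le i<k$ lie in $M_k$ and are left independent over $D$. The left $D$-span of $M_k$ has dimension at most $r_k$, so $r_k\ge kc$.

If the claim failed, we would have $r_k\le k(c-1)+O(1)$, a contradiction. $\square$

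## 4. Proof of Theorem 1

Let $r=\operatorname{rk}A$. The cases $r=0$ and $r=n$ are trivial, so assume $0<r<n$.

Choose an $n\times(n-r)$ matrix $B$ over $Q$ of rank $n-r$ with $AB=0$. After clearing denominators on the right, we may assume that $B=\sum_{i=0}^dt^iB_i$, with each $B_i$ a matrix over $D$. Thus $B=W\Delta$, where
$$W=\begin{pmatrix}I_n&tI_n&\cdots&t^dI_n\end{pmatrix},\qquad \Delta=\begin{pmatrix}B_0\\ \vdots\\ B_d\end{pmatrix}.$$

Write $AW=\sum_jt^jT_j$, a finite sum with each $T_j$ a matrix over $R$. Let $T$ be obtained by stacking the $T_j$ vertically. Comparing coefficients in
$$0=AB=\sum_jt^jT_j\Delta$$
gives $T\Delta=0$.

Put $q=\operatorname{rk}T$. By (R2), $T=UY$ over $R$, where $U$ has $q$ columns and $Y$ has $q$ rows. Both factors have rank $q$. So over $Q$ the matrix $U$ has a left inverse, which gives $Y\Delta=0$, and $Y$ has a right inverse $Z$.

Split $U$ into blocks $U_j$ with $T_j=U_jY$, and put $X=\sum_jt^jU_j$. Then $AW=XY$. We write this relation over $S$ as
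$$\begin{pmatrix}A&-X\end{pmatrix}C=0,\qquad\text{where } C=\begin{pmatrix}W\\Y\end{pmatrix}.$$
The matrix $C$ has $n+q$ rows. Its rank is at least $n-r+q$, because
$$C\begin{pmatrix}\Delta&Z\end{pmatrix}=\begin{pmatrix}B&WZ\\0&I_q\end{pmatrix}.$$

By Lemma 3, the rows of $\begin{pmatrix}A&-X\end{pmatrix}$ lie in a stably free module $P\subseteq S^{n+q}$ of rank at most $(n+q)-(n-r+q)=r$. These rows define a map $S^m\to P$. Its composite with the projection $P\to S^n$ to the first $n$ coordinates is $A$. $\square$

## 5. Proof of Theorem 2

A factorization over $S$ is also a factorization over $Q$, so $\rho\ge\operatorname{rk}$.

**Part (1).** By Theorem 1, $A$ factors through a module $P$ with $P\oplus S^s\cong S^{p+s}$ for all large $s$, where $p\le\operatorname{rk}A$. Then $A\oplus I_s$ factors through $S^{p+s}$, and so
$$\operatorname{rk}A+s\le\rho(A\oplus I_s)\le p+s\le \operatorname{rk}A+s.$$
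Thus $\rho^*=\operatorname{rk}$. Stable finiteness and the law of nullity for $\rho^*$ are now inherited from the division ring $Q$.

**Part (2).** A finitely generated projective module is isomorphic to $S^ne$ for an idempotent matrix $e$. This module is the kernel of $I-e$, and it is generated by the rows of $e$. Apply Lemma 3 to $C=I-e$ and these rows. The resulting stably free module $P$ equals $S^ne$.

**Part (3).** By part (2), $S$ is projective-free if and only if it has stably free cancellation. In that case the module in Theorem 1 is free, so $\rho=\operatorname{rk}=\rho^*$. Hence $S$ is a Sylvester domain, and its full and stably full matrices coincide.

Conversely, let $S$ be a Sylvester domain, and let $e$ be an idempotent $n\times n$ matrix with $\operatorname{rk}e=p$. Since $e(I-e)=0$,
$$\rho(e)+\rho(I-e)\le n=\operatorname{rk}e+\operatorname{rk}(I-e).$$
This forces $\rho(e)=p$. Write $e=XY$, where $X$ has $p$ columns. Both factors have rank $p$, so cancelling over $Q$ in $XYXY=XY$ gives $YX=I_p$. Hence $S^ne=S^pY\cong S^p$.

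**Part (4).** Let $\Sigma$ be the set of stably full matrices over $S$. By part (1), these are exactly the square matrices over $S$ that are invertible over $Q$.

If a homomorphism from $S$ to a division ring inverts $A$, then it inverts every $A\oplus I_s$. These matrices are therefore full, and $A\in\Sigma$. Thus $Q$ is the universal division ring of fractions of $S$.

The inclusion $S\subseteq Q$ extends to a homomorphism $S_\Sigma\to Q$, so $S_\Sigma\ne0$. It suffices to show that $S_\Sigma$ is a division ring. The homomorphism is then injective, and it is onto because $S$ generates $Q$.

Every element of $S_\Sigma$ has the form $uN^{-1}v$, where $N\in\Sigma$, $u$ is a row over $S$, and $v$ is a column over $S$. Indeed, such elements include those of $S$ and the entries of the adjoined inverses. They are closed under sums and products, because
$$uN^{-1}v+u'N'^{-1}v'=\begin{pmatrix}u&u'\end{pmatrix}\begin{pmatrix}N&0\\0&N'\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},$$
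$$uN^{-1}v\cdot u'N'^{-1}v'=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}N&-vu'\\0&N'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix},$$
and both square block matrices are invertible over $Q$, so lie in $\Sigma$.

Given $x=uN^{-1}v$, put
$$H=\begin{pmatrix}N&v\\u&0\end{pmatrix}.$$
Elementary operations over $S_\Sigma$ transform $H$ into $N\oplus(-x)$. So if $H\in\Sigma$, then $x$ is a unit.

If $H\notin\Sigma$, then $I_s\oplus H$ is not full for some $s$. Replace $N$ by $I_s\oplus N$ and pad $u$ and $v$ with zeros, which does not change $x$. We can then write
$$\begin{pmatrix}N&v\\u&0\end{pmatrix}=\begin{pmatrix}X\\a\end{pmatrix}\begin{pmatrix}Y&b\end{pmatrix}$$
over $S$, with $X$ and $Y$ square of the same size as $N$. Since $XY=N$ is invertible over $Q$, both $X$ and $Y$ lie in $\Sigma$. Therefore
$$x=aY(XY)^{-1}Xb=ab=0.$$
So every element of $S_\Sigma$ is a unit or zero. $\square$
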